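\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\let\setminus=\smallsetminus
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\defn}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Short proofs for infinite chordal graphs]{Short proofs of two decomposition theorems for infinite chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chordal graphs; tree-decompositions; normal spanning trees.}
\subjclass[2020]{05C63, 05C40, 05C62}

\begin{document}

\begin{abstract}
Pitz, Real and Schaut showed that excluding strict combs of cliques forces a chordal graph to have a tree-decomposition into maximal cliques, and they characterised the graphs with a tree-decomposition into finite cliques. We give short, self-contained proofs of both theorems.

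The original proof of the characterisation finds each bag by means of a finiteness theorem of Halin on minimal separators. We obtain the bag directly, by deleting the closed neighbourhood of one vertex. The same vertices then show that the construction exhausts the graph.
\end{abstract}

\maketitle

\section{Introduction}

A \defn{chordal} graph is one in which all induced cycles are triangles. For finite graphs, chordality is equivalent to the existence of a tree-decomposition into cliques \cite[\S12]{Diestel}. Halin \cite{Halin84} found that the equivalence fails already for countable graphs, but that it holds for graphs whose cliques are all finite. Further sufficient conditions are due to K\v{r}\'i\v{z} and Thomas \cite{KT} and to Chudnovsky, Nguyen, Scott and Seymour \cite{CNSS}, and Diestel \cite{SimplicialMinors} settled the countable case.

This note concerns the two main results of Pitz, Real and Schaut \cite{PRS}. The first one generalises the sufficient conditions just mentioned. A \defn{strict comb of cliques} is an infinite clique $\{v_1,v_2,\ldots\}$ with vertices $w_2,w_3,\ldots$ such that $w_i$ is adjacent to $v_j$ exactly when $j<i$.

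\begin{theorem}[Pitz, Real and Schaut 2026]\label{thm:maximal}
If a chordal graph contains no strict comb of cliques, then it has a tree-decomposition into maximal cliques.
\end{theorem}

For the second result, let $\cH$ be the countably infinite complete graph with one edge deleted. It is an \defn{induced minor} of $G$ if its vertices can be represented by disjoint connected \defn{branch sets} in $G$, two of which are joined by an edge exactly when the vertices they represent are adjacent. A rooted spanning tree of $G$ is \defn{normal} if the ends of each edge of $G$ are comparable in its tree-order.

\begin{theorem}[Pitz, Real and Schaut 2026]\label{thm:finite}
The following are equivalent for a connected graph $G$:
\begin{enumerate}
\item[\textup{(i)}] $G$ has a tree-decomposition into finite cliques;
\item[\textup{(ii)}] $G$ is chordal, $G$ has a normal spanning tree, and $\cH$ is not an induced minor of $G$.
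\end{enumerate}
\end{theorem}

We prove both theorems from first principles. The overall plan is that of \cite{PRS}, which is related to \cite{Pitz}: the decomposition grows in $\omega$ rounds, each of which adds one bag for every component not yet covered. For Theorem~\ref{thm:finite} we also keep two further ideas from \cite{PRS}. The normal spanning tree selects a target vertex in each component, and vertices left behind on the way to an unreachable target form a branch set of $\cH$.

The main simplification lies in the choice of the bags. Suppose that a component has the finite clique $S$ as its neighbourhood and $v$ as its target. The Extension Lemma of \cite{PRS} makes an extremal choice among all minimal separators between $v$ and vertices of $S$. A theorem of Halin \cite{Halin92} is needed to see that there are only finitely many of these, and a comparison of two separators then shows that the chosen one forms a clique with $S$. We consider just one candidate for each non-neighbour $s\in S$ of $v$, namely the component of $G-N[s]$ containing $v$. There are at most $|S|$ candidates, and if $A$ is a maximal one, then $S\cup N(A)$ is at once seen to be a clique. Halin's theorem and the auxiliary lemmas on the existence and characterisation of minimal separators thus become unnecessary. Since the next component is known explicitly, the limit argument shortens as well.

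For the other direction of Theorem~\ref{thm:finite}, we read off all three properties in (ii) from one ordering of the vertices. This replaces the appeals in \cite{PRS} to Jung's criterion for normal spanning trees \cite{Jung} and to the behaviour of tree-decompositions under minors. For Theorem~\ref{thm:maximal} the construction is that of \cite{PRS} and only its verification is shorter: the vertices $w_i$ of the comb are taken from the differences of consecutive bags.

Our tools have well-known finite counterparts. Deleting a separator together with the neighbours of one of its vertices is the step by which Kloks and Kratsch \cite{KK} and Berry, Bordat and Cogis \cite{BBC} generate minimal separators, and maximising a component of $G-N[s]$ is a familiar way of finding simplicial vertices. The ordering mentioned above is a reversed perfect elimination ordering \cite{FG}, and the normal spanning tree it yields is the elimination tree, see \cite{Liu}.

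\section{Tree-decompositions into maximal cliques}

We regard cliques and components as sets of vertices. Cliques may be empty, but connected sets may not. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. A \defn{tree-decomposition} of $G$ assigns a set of vertices, its \defn{bag}, to each node of a tree, so that every edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree.

\subsection{Preliminaries about sides}

This subsection contains everything that the two proofs have in common. We begin with Dirac's argument \cite{Dirac} that minimal separators in chordal graphs are complete. Its consequence for $\cH$ is also used in \cite{PRS}.

\begin{lemma}\label{lem:dirac}
Let $X$ be a connected set in a chordal graph $G$, and let $D$ be a component of $G-N[X]$. Then $N(D)$ is a clique contained in $N(X)$. If $\cH$ is not an induced minor of $G$, then $N(D)$ is finite.
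\end{lemma}

\begin{proof}
We have $N(D)\subseteq N[X]$, and no edge joins $D$ to $X$, so $N(D)\subseteq N(X)$. If distinct $x,y\in N(D)$ were non-adjacent, then a shortest $x$--$y$ path through $X$ and a shortest one through $D$ would form an induced cycle of length at least four. So $N(D)$ is a clique. If it is infinite, then $X$, $D$ and countably many singletons from $N(D)$ are the branch sets of an induced $\cH$ minor.
\end{proof}

Adapting a term from \cite{SimplicialMinors}, we call a connected set $C$ a \defn{side} if $N(C)$ is a clique. For a side $C$ and non-adjacent vertices $v\in C$ and $s\in N(C)$, write $A(s,v)$ for the component of $G-N[s]$ containing $v$. It avoids $N(C)\subseteq N[s]$, so it lies inside $C$, and it misses the neighbours of $s$ in $C$. As $C$ is connected, it follows that
\begin{equation}\label{eq:inside}
A(s,v)\subsetneq C \qquad\text{and}\qquad N(A(s,v))\cap C\neq\emptyset.
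\end{equation}

A \defn{bag for} a side $C$ is a clique $B$ that includes $N(C)$ and meets $C$. Each component $C'$ of $G[C\setminus B]$ satisfies $N(C')\subseteq B$, so it is a side properly contained in $C$. For connected $G$, a \defn{tree of sides} is a rooted tree built by the following recursion. The root is the side $V(G)$. For every node $C$ we choose a bag $B(C)$ for $C$, and the children of $C$ are the components of $G[C\setminus B(C)]$. Nodes of equal height are thus disjoint. All rays in such a tree are understood to start at the root.

\begin{lemma}\label{lem:tree}
If every ray $C_0C_1\ldots$ in a tree of sides satisfies $\bigcap_i C_i=\emptyset$, then the bags $B(C)$ form a tree-decomposition of $G$.
\end{lemma}

\begin{proof}
The nodes containing a vertex $x$ form a path from the root, which is finite by assumption. Its last node $C_x$ is the only node $C$ with $x\in C\cap B(C)$. If $x\in B(C)$ for some other node $C$, then $x\in N(C)$, because the clique $B(C)$ meets $C$. Hence $C$ has a parent, and the bag of this parent contains $x$ too. Repeating this, we must arrive at $C_x$. So the nodes whose bags contain $x$ form a subtree.

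Now let $xy$ be an edge, where the height of $C_x$ is at most that of $C_y$. Either $C_x=C_y$, or $x\notin C_y$ and hence $x\in N(C_y)$. In both cases $x,y\in B(C_y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maximal}}

As in \cite{PRS}, the absence of strict combs serves as a chain condition.

\begin{lemma}\label{lem:chain}
Let $K$ be a clique and $W$ a non-empty set of vertices in a graph with no strict comb of cliques. Then one of the sets $N(w)\cap K$ with $w\in W$ is maximal under inclusion.
\end{lemma}

\begin{proof}
Otherwise there is a chain $N(w_1)\cap K\subsetneq N(w_2)\cap K\subsetneq\cdots$. Choosing $v_i\in K$ adjacent to $w_{i+1}$ but not to $w_i$ produces a strict comb of cliques.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Decomposition trees of the components can be joined into one tree, so let the given graph $G$ be connected.

Consider a side $C$, put $S=N(C)$, and use Lemma~\ref{lem:chain} to choose $v\in C$ with $N(v)\cap S$ maximal. Suppose that some $s\in S$ is not adjacent to $v$. By \eqref{eq:inside}, the set $N(A(s,v))$ includes $N(v)\cap S$ and contains a vertex $x\in C$. By Lemma~\ref{lem:dirac}, it is a clique inside $N(s)$. So $x$ is adjacent to $s$ and to all of $N(v)\cap S$, contrary to the choice of $v$. Hence $S\cup\{v\}$ is a clique, and by Zorn's lemma it extends to a maximal clique of $G$, which is a bag for $C$.

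Build a tree of sides from such bags. By Lemma~\ref{lem:tree} we are done unless some ray $C_0C_1\ldots$ has non-empty intersection. Let $D$ be a component of $G[\bigcap_i C_i]$, and put $K=N(D)$ and $K_i=K\setminus C_i$. The sets $K_i$ increase and have union $K$. Since $K_i\subseteq N(C_i)$, it follows that $K$ is a clique. Since $D$ is a proper subset of the connected set $C_i$, we have $K_i\neq K$ for all $i$. Thus none of the $K_i$ is maximal among them.

The maximal cliques $B(C_i)$ and $B(C_{i+1})$ differ, as only the latter meets $C_{i+1}$. Pick $w_i\in B(C_i)\setminus B(C_{i+1})$. Then $w_i\notin N[C_{i+1}]$, while $K_{i+1}\subseteq N(C_{i+1})\subseteq B(C_i)$. Therefore $N(w_i)\cap K=K_{i+1}$ for all $i$, contradicting Lemma~\ref{lem:chain}.
\end{proof}

\section{Tree-decompositions into finite cliques}

We turn to Theorem~\ref{thm:finite}, beginning with the implication from (i) to (ii).

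\subsection{Necessity of the three conditions}

\begin{lemma}\label{lem:necessity}
A connected graph $G$ with a tree-decomposition into finite cliques satisfies condition \textup{(ii)} of Theorem~\ref{thm:finite}.
\end{lemma}

\begin{proof}
Root the decomposition tree, and let $t_v$ be the lowest node whose bag contains the vertex $v$. Well-order $V(G)$ so that the height of $t_v$ never decreases. Let $u$ be an earlier neighbour of $v$, and let $t$ be a node whose bag contains both. Then $t_v$ lies on the path from $t_u$ to $t$, so its bag contains $u$. Hence
\begin{equation}\label{eq:order}
\text{the earlier neighbours of each vertex form a finite clique.}
\end{equation}
Applied to the latest vertex of a cycle, \eqref{eq:order} shows that $G$ is chordal.

Whenever $v$ has an earlier neighbour, declare the latest one to be its parent $p(v)$. As we have a well-ordering, this defines a spanning forest of rooted trees. By \eqref{eq:order}, every earlier neighbour of $v$ other than $p(v)$ is an earlier neighbour of $p(v)$. Inductively, all earlier neighbours of $v$ are ancestors of $v$. Since $G$ is connected, the forest is therefore a single tree, and this tree is normal.

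Finally, suppose that $\cH$ is an induced minor of $G$. Let $X$ and $Y$ be the two non-adjacent branch sets, with earliest vertices $x$ and $y$, where $x$ is earlier than $y$. For any other branch set $Z$, take an induced $x$--$y$ path in $G[X\cup Z\cup Y]$. By \eqref{eq:order} its latest vertex is an end, and so it is $y$. The neighbour of $y$ on this path is thus earlier than $y$. It lies neither in $Y$ nor in $X$, so it lies in $Z$. Hence $y$ has infinitely many earlier neighbours, contradicting \eqref{eq:order}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

The bags for the converse come from the following explicit form of the Extension Lemma of \cite{PRS}.

\begin{lemma}\label{lem:extension}
Let $G$ be a chordal graph without $\cH$ as an induced minor, let $C$ be a side with $N(C)$ finite, and let $v\in C$. Then there is a finite bag $B$ for $C$ such that either $v\in B$, or the component of $G[C\setminus B]$ containing $v$ equals $A(s,v)$ for some $s\in N(C)\setminus N(v)$.
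\end{lemma}

\begin{proof}
Put $S=N(C)$. If $S\subseteq N(v)$, take $B=S\cup\{v\}$. Otherwise choose $s$ in the finite set $S\setminus N(v)$ so that $A=A(s,v)$ is maximal under inclusion, and take
\[
B=S\cup N(A).
\]
By Lemma~\ref{lem:dirac} and \eqref{eq:inside}, the set $N(A)$ is a finite clique that meets $C$, and $A$ is a component of $G[C\setminus B]$. To see that $B$ is a clique, let $t\in S\setminus N(A)$. Then $A$ avoids $N[t]$, so $t\notin N(v)$ and $A\subseteq A(t,v)$. By maximality $A=A(t,v)$, and hence $N(A)\subseteq N(t)$.
\end{proof}

We shall use the standard fact that every connected set $C$ has a least element in the tree-order $\leq$ of a normal spanning tree. Indeed, let $v$ be minimal in $C$. If $u\geq v$ and $u'\in C$ is adjacent to $u$, then $u'$ is comparable with $u$, hence with $v$, and so $u'\geq v$. By connectedness, all of $C$ lies above $v$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
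By Lemma~\ref{lem:necessity}, it remains to show that (ii) implies (i). Fix a normal spanning tree of $G$. Build a tree of sides in which $B(C)$ is obtained by applying Lemma~\ref{lem:extension} to $C$ and its least vertex. This is possible because the root has empty neighbourhood, and the neighbourhood of any other node lies in the finite bag of its parent.

By Lemma~\ref{lem:tree} we are done unless some vertex $u$ lies in all nodes of a ray $C_0C_1\ldots$. The least vertices $v_i$ of the sets $C_i$ then satisfy $v_0\leq v_1\leq\cdots\leq u$. Only finitely many vertices lie below $u$, so there are $k$ and $v$ with $v_i=v$ for all $i\geq k$. For these $i$ we have $v\in C_{i+1}$, hence $v\notin B(C_i)$, and therefore
\[
C_{i+1}=A(s_i,v)\quad\text{for some } s_i\in N(C_i)\setminus N(v).
\]
As $s_{i+1}\in N(C_{i+1})\subseteq N(s_i)$, the set $X=\{s_i\colon i\geq k\}$ is connected. Moreover $v\notin N[X]$. Let $D$ be the component of $G-N[X]$ containing $v$, so that $D\subseteq A(s_i,v)=C_{i+1}$ for all $i\geq k$.

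By Lemma~\ref{lem:dirac}, the set $N(D)$ is finite. Each of its vertices is adjacent to some $s_i$, and hence lies outside $C_n$ for all $n>i$. So $N(D)\cap C_n=\emptyset$ for some $n\geq k$. Since $D\subseteq C_{n+1}\subsetneq C_n$, this contradicts the connectedness of $C_n$.
\end{proof}

\end{document}
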